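\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=35mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Ig}{\mathrm{I}_{\mathrm{g}}}
\newcommand{\Fg}{\mathrm{F}_{\mathrm{g}}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal regularization of Brascamp--Lieb inequalities]{Regularized Brascamp--Lieb inequalities and the optimal class of inputs}
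\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bez and Nakamura showed that gaussians determine the best constant in every non-degenerate inverse Brascamp--Lieb inequality whose inputs are regularized by heat flow. We prove a stronger inequality, with the same constant and valid for all inputs, in which the masses of the inputs are replaced by mixed Lebesgue norms. It follows that no smoothness is needed: it is enough that the restrictions of the inputs to lines obey the $L^p$ bounds of the regularizing gaussian. This condition is necessary in rank one, and in arbitrary rank it defines the largest class of inputs which is stable under restriction to lines. If such stability is not required, we show that there is no largest class in any rank greater than one. The forward and forward-reverse inequalities extend to the same classes.
\end{abstract}

\maketitle

\section{Introduction}

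The best constant in the inverse Brascamp--Lieb inequality
\begin{equation}\label{e:IBL}
\int_{\R^n} e^{-\pi\langle x,\Q x\rangle}\prod_{j=1}^m f_j(B_jx)^{c_j}\,dx\ \ge\ C\prod_{j=1}^m\bigg(\int_{\R^{n_j}}f_j\bigg)^{c_j}
\end{equation}
may improve if the functions $f_j$ are prevented from concentrating. Here $\Q$ is self-adjoint, the $B_j:\R^n\to\R^{n_j}$ are linear surjections and the $c_j$ are non-zero real numbers. Bez and Nakamura \cite{BN} identified the improved constant when each $f_j$ is the convolution of a fixed gaussian with a positive measure. We ask which functions obey \eqref{e:IBL} with their constant.

The proof in \cite{BN} uses the regularization through a pointwise bound on the Hessian of $\log f_j$. We shall see that only the size of $f_j$ matters. In fact the simplest instances of their theorem, which compare the $L^p$ and $L^1$ norms of one function of one variable, imply all the others as soon as they hold along lines. Before making this precise, we fix notation and review what is known.

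\subsection{The inverse Brascamp--Lieb inequality}
An \emph{input} is a Borel function $f:\R^d\to[0,\infty)$ with $0<\int f<\infty$. Our conventions are $0^a=\infty$ for $a<0$, $0^0=1$ and $0\cdot\infty=0$. We write $\BL(\mathbf f)$ for the left-hand side of \eqref{e:IBL} divided by $\prod_j(\int f_j)^{c_j}$. For $A$ in the set $S_+(\R^d)$ of positive definite transformations, let
\[
g_A(x):=(\det A)^{1/2}e^{-\pi\langle x,Ax\rangle}.
\]
On the inputs $f_j=g_{A_j}$ the functional takes the value
\[
\BL(\mathbf A)=\bigg(\frac{\prod_j(\det A_j)^{c_j}}{\det(\Q+\sum_jc_jB_j^*A_jB_j)}\bigg)^{1/2}
\]
if the transformation in the denominator is positive definite, and $\BL(\mathbf A)=\infty$ otherwise.

Order the exponents so that $c_j>0$ exactly when $j\le m_+$, and put $\mathbf B_+=(B_1,\dots,B_{m_+})$. The datum $(\mathbf B,\mathbf c,\Q)$ is \emph{non-degenerate} if
\begin{equation}\label{e:nondeg}
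\Q|_{\ker\mathbf B_+}>0\qquad\text{and}\qquad n\ge s^+(\Q)+\sum_{j=1}^{m_+}n_j,
\end{equation}
where $s^+(\Q)$ counts the positive eigenvalues of $\Q$. For $\Q=0$ this says that $\mathbf B_+$ is bijective. After earlier work of Chen--Dafnis--Paouris \cite{CDP}, the following analogue of Lieb's theorem \cite{Lieb} was obtained in \cite[Theorem 2.9]{BW}.

\begin{theorem}[Barthe--Wolff]\label{t:BW}
If \eqref{e:nondeg} holds, then $\inf_{\mathbf f}\BL(\mathbf f)=\inf_{\mathbf A}\BL(\mathbf A)$.
\end{theorem}

\subsection{Regularized inequalities}
For $G\in S_+(\R^d)$, the class $\mathcal T(G)$ of \emph{type $G$} functions consists of the inputs $g_G*\mu$ with $\mu$ a positive measure. We also allow $G=\infty$, in which case $\mathcal T(G)$ consists of all inputs and the condition $A\le G$ is void. Given $\mathbf G=(G_j)_{j=1}^m$, set
\[
\Ig=\Ig(\mathbf B,\mathbf c,\Q,\mathbf G):=\inf_{\mathbf A\le\mathbf G}\BL(\mathbf A).
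\]
The \emph{generalized datum} $(\mathbf B,\mathbf c,\Q,\mathbf G)$ is \emph{non-degenerate} if \eqref{e:nondeg} holds and $\Ig<\infty$. For finite $\mathbf G$, the last condition is equivalent to the condition $\Q+\sum_{j\le m_+}c_jB_j^*G_jB_j>0$ of \cite{BN}. The main theorem of that paper is the following.

\begin{theorem}[Bez--Nakamura]\label{t:BN}
For a non-degenerate generalized datum with finite $\mathbf G$, the infimum of $\BL(\mathbf f)$ over $f_j\in\mathcal T(G_j)$ equals $\Ig$.
\end{theorem}

Its predecessor for the forward inequality is due to Bennett--Carbery--Christ--Tao \cite{BCCT}. Using optimal transport, Ammari \cite{Ammari} recently extended the forward result to the larger class
\[
\mathcal C(G):=\{f \text{ an input}: f/g_G\text{ is positive and log-convex}\},
\]
and also treated two-sided Hessian bounds and the dual inequalities. In another direction, Nakamura--Tsuji \cite{NT1,NT2} and Milman--Nakamura--Tsuji \cite{MNT} dispensed with \eqref{e:nondeg} for log-concave inputs which are even or centred, again allowing Hessian bounds. In all of these sharp results the regularization entails a pointwise bound on $D^2\log f_j$. A rougher regularization of the forward inequality was studied by Maldague \cite{Maldague}, who determined the order of growth of the constant.

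\section{Main results}\label{s:main}

\subsection{Inverse Brascamp--Lieb inequalities with mixed norms}
For $\theta\in[0,\infty)^d$, let $[f]_\theta$ be the mixed norm obtained by taking the $L^{1/\theta_d}$ (quasi-)norm of $f$ in $y_d$, then the $L^{1/\theta_{d-1}}$ (quasi-)norm in $y_{d-1}$, and so on, with $1/0=\infty$. In particular
\[
[g_{\id}]_\theta=\kappa(\theta):=\prod_{k=1}^d\theta_k^{\theta_k/2}.
\]
For $G\in S_+(\R^d)$, consider the functionals
\[
\mathcal N(f)=\frac{[f\circ T]_\theta}{[g_G\circ T]_\theta},\qquad\text{where } T^*GT=\id_{\R^d}.
\]
Let $\mathfrak N_+(G)$ consist of those with $1\le\theta_1\le\dots\le\theta_d$, and $\mathfrak N_-(G)$ of those with $1\ge\theta_1\ge\dots\ge\theta_d\ge0$. Both families contain $f\mapsto\int f$, and we define $\mathfrak N_\pm(\infty)$ to consist of this functional alone. Our first result has no hypothesis on the inputs.

\begin{theorem}\label{t:main}
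For every non-degenerate generalized datum there exist $\mathcal N_j\in\mathfrak N_{\sgn c_j}(G_j)$ such that
\begin{equation}\label{e:main}
\int_{\R^n}e^{-\pi\langle x,\Q x\rangle}\prod_{j=1}^mf_j(B_jx)^{c_j}\,dx\ \ge\ \Ig(\mathbf B,\mathbf c,\Q,\mathbf G)\prod_{j=1}^m\mathcal N_j(f_j)^{c_j}
\end{equation}
for all inputs $f_1,\dots,f_m$.
\end{theorem}

This singles out the classes of inputs
\begin{align*}
\mathcal M_+(G)&:=\Big\{f:\mathcal N(f)\ge\textstyle\int f\text{ for all }\mathcal N\in\mathfrak N_+(G)\Big\},\\
\mathcal M_-(G)&:=\Big\{f:\mathcal N(f)\le\textstyle\int f\text{ for all }\mathcal N\in\mathfrak N_-(G)\Big\}.
\end{align*}
When $d=1$ and $G=\gamma>0$, membership of $\phi$ in $\mathcal M_+(\gamma)$ and $\mathcal M_-(\gamma)$ means, respectively,
\begin{equation}\label{e:1d}
\|\phi\|_p\ge\|g_\gamma\|_p\|\phi\|_1\quad(0<p<1),\qquad\qquad \|\phi\|_p\le\|g_\gamma\|_p\|\phi\|_1\quad(1<p<\infty),
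\end{equation}
the case $p=\infty$ following in the limit. In any dimension, let $\mathcal L_\pm(G)$ be the class of inputs $f$ such that, for every $v\ne0$ and almost every $x$, the restriction $t\mapsto f(x+tv)$ is null or belongs to $\mathcal M_\pm(\langle v,Gv\rangle)$. By scaling, $\mathcal L_\pm=\mathcal M_\pm$ in dimension one.

\begin{proposition}\label{p:inclusions}
For every $G\in S_+(\R^d)$ we have $\mathcal T(G)\subseteq\mathcal C(G)\subseteq\mathcal L_\pm(G)\subseteq\mathcal M_\pm(G)$.
\end{proposition}

Since $g_A\in\mathcal T(G)$ for $A\le G$, the constant in \eqref{e:main} is optimal and we obtain the following extension of Theorem \ref{t:BN}.

\begin{corollary}\label{c:main}
For every non-degenerate generalized datum, the infimum of $\BL(\mathbf f)$ over $f_j\in\mathcal M_{\sgn c_j}(G_j)$ equals $\Ig$.
\end{corollary}

The new classes are far larger than $\mathcal C(G)$. In dimension one they are invariant under rearrangement, and in every dimension they contain nowhere continuous functions (see Section \ref{s:remarks}). Theorem \ref{t:main} also improves Theorem \ref{t:BN} for type $G_j$ inputs, because it multiplies the lower bound by the factors $(\mathcal N_j(f_j)/\int f_j)^{c_j}\ge1$.

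\subsection{The optimal class of inputs}
We now ask for the largest class for which Theorem \ref{t:BN} is true.

\begin{definition}
A \emph{regularization} $\mathcal F$ assigns to each $d\ge1$ and $G\in S_+(\R^d)\cup\{\infty\}$ two classes of inputs $\mathcal F_\pm(G)\supseteq\mathcal T(G)$. It is \emph{admissible} if, for every non-degenerate generalized datum, $\BL(\mathbf f)\ge\Ig$ whenever $f_j\in\mathcal F_{\sgn c_j}(G_j)$ for all $j$. It is \emph{hereditary} if, for all finite $G$, $f\in\mathcal F_\pm(G)$ and $v\neq0$, almost every restriction $t\mapsto f(x+tv)$ is null or belongs to $\mathcal F_\pm(\langle v,Gv\rangle)$.
\end{definition}

The regularizations $\mathcal T$, $\mathcal C$ and $\mathcal L$ are all hereditary, directly from their definitions.

\begin{theorem}\label{t:optimal}
(1) If $\mathcal F$ is admissible, then in dimension one $\mathcal F_\pm(\gamma)\subseteq\mathcal L_\pm(\gamma)$ for every $\gamma>0$.

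(2) A hereditary regularization $\mathcal F$ is admissible if and only if $\mathcal F_\pm(G)\subseteq\mathcal L_\pm(G)$ for every finite $G$.

(3) For each $d\ge2$ there are an input $f$ on $\R^d$ and $G^{(1)},G^{(2)}\in S_+(\R^d)$ with the following property. The regularization $\mathcal M$ remains admissible if $f$ is adjoined to $\mathcal M_-(G^{(1)})$, and also if $f$ is adjoined to $\mathcal M_-(G^{(2)})$, but no admissible $\mathcal F$ has $f\in\mathcal F_-(G^{(1)})\cap\mathcal F_-(G^{(2)})$.
\end{theorem}

Thus \eqref{e:1d} is exactly the right hypothesis in rank one, and $\mathcal L$ is the largest hereditary admissible regularization in all ranks. Without heredity, a largest admissible regularization does not exist.

\begin{remark}
The proof of Theorem \ref{t:main} replaces each $B_j$ by a flag of maps and applies the \emph{unregularized} theory to the resulting datum. It does not use Theorem \ref{t:BN}. Flags play a similar role in Franks' reduction for operator scaling with prescribed marginals \cite{Franks}, and the first-order conditions below are a penalized version of those in \cite{BCCT,BN}. For Young's inequality, auxiliary parameters which restore the scaling condition already occur in Bennett--Bez \cite{BB}. A related phenomenon on the entropic side is the comparison with gaussians of equal entropy due to Aras--Courtade \cite{AC}.
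\end{remark}

\begin{organization}
Section \ref{s:prelim} collects the tools we need and proves Proposition \ref{p:inclusions}. Theorems \ref{t:main} and \ref{t:optimal} are proved in Sections \ref{s:proof} and \ref{s:optimal}. The forward and forward-reverse inequalities are treated in Section \ref{s:further}.
\end{organization}

\section{Preliminaries}\label{s:prelim}

\subsection{Geometric data and the decomposition of $\Q$}
Besides Theorem \ref{t:BW}, we use two results of Barthe and Wolff. They are \cite[Theorem 4.7 and Lemma 3.1]{BW}, and both are restated in \cite[Section 3]{BN}.

\begin{theorem}\label{t:geo}
Suppose $\Q=0$, $\mathbf B_+$ is bijective, $B_jB_j^*=\id$ for all $j$, and $\sum_jc_jB_j^*B_j=\id$. Then $\BL(\mathbf f)\ge1$ for all inputs.
\end{theorem}

\begin{proposition}\label{p:decomp}
If \eqref{e:nondeg} holds, there are linear surjections $B_0:\R^n\to\R^{n_0}$ and $B_{m+1}:\R^n\to\R^{n_{m+1}}$ such that $\Q=B_0^*B_0-B_{m+1}^*B_{m+1}$ and $(B_0,\mathbf B_+)$ is bijective.
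\end{proposition}

Here we have absorbed the positive definite factors of \cite{BW} into $B_0$ and $B_{m+1}$. If $n_0$ or $n_{m+1}$ is zero, the corresponding index is to be omitted in what follows.

\subsection{A factorization lemma}
Let $\pi_k$ denote the projection onto the first $k$ coordinates.

\begin{lemma}\label{l:factor}
Let $c\ne0$ and $\theta\in[0,\infty)^d$. Suppose that $c\theta_k$ is non-decreasing in $k$, and that $\theta_1>0$ if $c>0$. Put $\theta_{d+1}=0$. If $f$ is an input with $[f]_\theta<\infty$, then there are probability densities $u_k$ on $\R^k$ such that
\[
f(y)^c\ \ge\ [f]_\theta^c\prod_{k=1}^du_k(\pi_ky)^{c(\theta_k-\theta_{k+1})}\qquad\text{for almost every }y.
\]
If $c>0$, then moreover $\{u_d>0\}=\{f>0\}$ up to a null set.
\end{lemma}

\begin{proof}
Let $F_d=f$ and $F_{k-1}=\|F_k\|_{L^{1/\theta_k}(dy_k)}$. Then $F_0=[f]_\theta\in(0,\infty)$, and each $F_k$ is finite almost everywhere on $\R^k$. Set $q_k=(F_k/F_{k-1})^{1/\theta_k}$ if $\theta_k>0$ and $0<F_{k-1}<\infty$, and $q_k=e^{-\pi y_k^2}$ otherwise. Since $\int q_k\,dy_k=1$, the function $u_k:=q_1\cdots q_k$ is a probability density.

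Almost everywhere $F_k\le F_{k-1}q_k^{\theta_k}$, with equality if $\theta_k>0$. Hence $f\le F_0\prod_kq_k^{\theta_k}$, with equality if $c>0$. Finally,
\[
\prod_kq_k^{\theta_k}=\prod_ku_k^{\theta_k-\theta_{k+1}}.
\]
This is clear where $u_d>0$. It holds everywhere if $c<0$, since then all the exponents are non-negative. If $c>0$, both sides vanish where $u_d=0$.
\end{proof}

\subsection{Classes of input functions}

\begin{proof}[Proof of Proposition \ref{p:inclusions}]
If $f\in\mathcal T(G)$, then $f/g_G$ is the Laplace transform of a positive measure, and so it is log-convex.

For the second inclusion, by restriction and scaling it suffices to prove \eqref{e:1d} for $\gamma=1$ and a probability density $\phi\in\mathcal C(1)$. This is a known consequence of Caffarelli's contraction theorem (see \cite{MR,DS}), and we include a direct argument. Write $g=g_1$ and $\Gamma(y)=\int_{-\infty}^yg$, and define $\tau$ by $\Gamma(\tau(x))=\int_{-\infty}^x\phi$. Fix $x$. A supporting line of $\log(\phi/g)$ at $x$ provides $\lambda>0$ and $y\in\R$ such that $\phi(x+s)\ge\lambda g(y+s)$ for all $s$, with equality at $s=0$. Integrating over $s<0$ and over $s>0$ gives $\Gamma(\pm\tau(x))\ge\lambda\Gamma(\pm y)$. Choose the sign so that $\pm y\ge\pm\tau(x)$. As $g$ is even and $g/\Gamma$ is decreasing,
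\[
\phi(x)=\lambda g(y)\le\Gamma(\pm\tau(x))\frac{g(\pm y)}{\Gamma(\pm y)}\le g(\tau(x)).
\]
Since $\tau$ transports $\phi$ to $g$, we get $\int\phi^p\le\int(g\circ\tau)^{p-1}\phi=\int g^p$ for $p>1$, and the opposite inequality for $p<1$.

For the last inclusion, after composing with $T$ we may take $G=T=\id$. Let $f\in\mathcal L_-(\id)$, and let $h_k$ be the function on $\R^k$ obtained from $f$ by integrating out the last $d-k$ variables. For $\theta_k\le1$, Minkowski's integral inequality and \eqref{e:1d} in the direction $e_k$ give
\[
\|h_k\|_{L^{1/\theta_k}(dy_k)}\le\theta_k^{\theta_k/2}\,h_{k-1}\qquad\text{almost everywhere}.
\]
Applying this for $k=d,\dots,1$ yields $[f]_\theta\le\kappa(\theta)\int f$. For $f\in\mathcal L_+(\id)$ and $\theta_k\ge1$, both Minkowski's inequality and \eqref{e:1d} reverse, and so does the conclusion.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

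\subsection{Flag data}\label{s:flag}
We may assume $\Ig>0$. If $G_j$ is finite, replace $B_j$ by $G_j^{1/2}B_j$ and $f_j$ by $(\det G_j)^{-1/2}f_j\circ G_j^{-1/2}$. This multiplies both sides of \eqref{e:main} by the same number and turns $G_j$ into $\id$. So we assume that each $G_j$ is $\id$ or $\infty$.

Take $B_0$ and $B_{m+1}$ from Proposition \ref{p:decomp}, and put $c_0=1$, $c_{m+1}=-1$, $f_0=g_{\id}$ and $f_{m+1}=g_{\id}$. The integrand in \eqref{e:main} is then $\prod_{j=0}^{m+1}f_j(B_jx)^{c_j}$. Until the end of the section, $j$ runs from $0$ to $m+1$ unless otherwise stated.

Given orthogonal transformations $O_j$ of $\R^{n_j}$ and vectors $\theta_j\in[0,\infty)^{n_j}$, define
\[
B_{j,k}:=\pi_kO_jB_j,\qquad a_{j,k}:=c_j(\theta_{j,k}-\theta_{j,k+1})\qquad(1\le k\le n_j),
\]
where $\theta_{j,n_j+1}=0$. Suppose that
\begin{equation}\label{e:order}
c_j\theta_{j,1}\le\dots\le c_j\theta_{j,n_j}\ \text{ for all }j,\qquad\theta_{j,1}>0\ \text{ for }j\le m_+.
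\end{equation}
Then the positive exponents are exactly the $a_{j,n_j}$ with $0\le j\le m_+$, and the corresponding maps $O_jB_j$ together form a bijection. After discarding zero exponents, $((B_{j,k}),(a_{j,k}))$ is therefore a non-degenerate datum without kernel, which we call a \emph{flag datum}.

\begin{proposition}\label{p:flag}
There exist $O_j$ and $\theta_j$ satisfying \eqref{e:order} with the following two properties. First, $c_j(\theta_{j,k}-1)\ge0$ for $0\le j\le m$, with equality when $j\geq 1$ and $G_j=\infty$. Second,
\begin{equation}\label{e:flag}
\int_{\R^n}\prod_{j,k}u_{j,k}(B_{j,k}x)^{a_{j,k}}\,dx\ \ge\ \Ig\prod_j\kappa(\theta_j)^{-c_j}
\end{equation}
for all probability densities $u_{j,k}$ on $\R^k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal N_j(f)=[f\circ O_j^*]_{\theta_j}/\kappa(\theta_j)$. Then $\mathcal N_j\in\mathfrak N_{\sgn c_j}(G_j)$ for $1\le j\le m$, and $\mathcal N_0(f_0)=\mathcal N_{m+1}(f_{m+1})=1$. We may assume that every $\mathcal N_j(f_j)$ is finite. Indeed, an infinite value with $c_j<0$ makes \eqref{e:main} trivial, and for $c_j>0$ we can approximate $f_j$ from below by bounded functions of compact support and use monotone convergence. Now apply Lemma \ref{l:factor} to each $f_j\circ O_j^*$, evaluate at $O_jB_jx$, multiply, and use \eqref{e:flag}.
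\end{proof}

\subsection{Proof of Proposition \ref{p:flag}}
The infimum defining $\Ig$ need not be attained, so we construct flag data from penalized minimizers and pass to a limit.

\emph{Step 1: penalized minimizers.}
Write $M(\mathbf A)=\sum_jc_jB_j^*A_jB_j$. Let $\Omega$ be the set of positive definite tuples $(A_j)_{j=0}^{m+1}$ with $A_0=\id$, $A_{m+1}=\id$, $A_j\le G_j$ for $1\le j\le m$, and $M(\mathbf A)>0$. On $\Omega$ define
\[
\Phi(\mathbf A)=\sum_jc_j\log\det A_j-\log\det M(\mathbf A),\qquad\Psi(\mathbf A)=\sum_{j=1}^m\log\det(A_j+A_j^{-1})\geq 0.
\]
Then $\inf_\Omega\Phi=2\log\Ig$ is finite. For $\varepsilon\in(0,1)$, the function $\Phi+\varepsilon\Psi$ attains its minimum on $\Omega$. Indeed, along a minimizing sequence $\Psi$ is bounded, so each $A_j$ stays in a compact subset of $S_+(\R^{n_j})$, and then the upper bound on $\Phi$ keeps $\det M$ away from zero. Let $\mathbf A$ be a minimizer and $\delta_\varepsilon=\varepsilon\Psi(\mathbf A)$. Then
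\[
0\le\delta_\varepsilon\le\min(\Phi+\varepsilon\Psi)-\inf\Phi\longrightarrow0\qquad(\varepsilon\to0).
\]

Put $M=M(\mathbf A)$ and $S_j=B_jM^{-1}B_j^*>0$. For $1\le j\le m$, the gradient of $\Phi+\varepsilon\Psi$ with respect to $A_j$ is
\[
P_j=c_j(A_j^{-1}-S_j)+\varepsilon A_j^{-1}(A_j^2-\id)(A_j^2+\id)^{-1}.
\]
If $G_j=\infty$, then $P_j=0$. If $G_j=\id$, then $\tr(P_jX)\ge0$ for every $X\le0$ and for $X=\id-A_j\geq 0$. The first fact gives $P_j\le0$, and the second then gives $P_j(\id-A_j)=0$. In either case $P_j$ commutes with $A_j$, and hence so does $S_j$. This is trivially true for $j=0$ and $j=m+1$ as well.

Choose an orthogonal $O_j$ with $O_jA_jO_j^*=\diag(\alpha_{j,k})$ and $O_jS_jO_j^*=\diag(s_{j,k})$, and set
\[
\theta_{j,k}:=\alpha_{j,k}s_{j,k}>0.
\]
By permuting coordinates we arrange \eqref{e:order}. The eigenvalues of $A_jP_j$ are
\[
c_j(1-\theta_{j,k})+\varepsilon\frac{\alpha_{j,k}^2-1}{\alpha_{j,k}^2+1}.
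\]
They are non-positive, and they vanish if $\alpha_{j,k}\ne1$ or $G_j=\infty$. So for $1\le j\le m$,
\begin{equation}\label{e:KKT}
c_j(\theta_{j,k}-1)\ge-\varepsilon,\qquad\text{and}\qquad|c_j(\theta_{j,k}-1)|\le\varepsilon\ \text{ if }\alpha_{j,k}\ne1\text{ or }G_j=\infty.
\end{equation}
We also have $\theta_{0,k}\ge1$. To see this, let $R=(B_0,\mathbf B_+)$ and $D=\bigoplus_{j\le m_+}c_jA_j$. Since $M\le R^*DR$ and $R$ is bijective, $RM^{-1}R^*\ge D^{-1}$, and the first diagonal block gives $S_0\ge\id$.

\emph{Step 2: the flag datum is geometric after a change of variables.}
Let $\Delta_{j,k}=\diag(s_{j,1},\dots,s_{j,k})^{1/2}$ and
\[
\widetilde B_{j,k}:=\Delta_{j,k}^{-1}B_{j,k}M^{-1/2}=\pi_kO_jS_j^{-1/2}B_jM^{-1/2}.
\]
Then $\widetilde B_{j,k}\widetilde B_{j,k}^*=\id$. Since $\sum_ka_{j,k}\pi_k^*\pi_k=c_j\diag(\theta_{j,k})$, we also have
\[
\sum_{j,k}a_{j,k}\widetilde B_{j,k}^*\widetilde B_{j,k}=\sum_jc_jM^{-1/2}B_j^*A_jB_jM^{-1/2}=\id.
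\]
Theorem \ref{t:geo}, applied to the probability densities $(\det\Delta_{j,k})\,u_{j,k}\circ\Delta_{j,k}$, shows that the left-hand side of \eqref{e:flag} is at least
\[
(\det M)^{-1/2}\prod_{j,k}s_{j,k}^{-c_j\theta_{j,k}/2}=e^{\Phi(\mathbf A)/2}\prod_{j,k}\alpha_{j,k}^{c_j(\theta_{j,k}-1)/2}\prod_j\kappa(\theta_j)^{-c_j}.
\]
Using \eqref{e:KKT} and $\sum_{j,k}|\log\alpha_{j,k}|\le\Psi(\mathbf A)$, we conclude that
\begin{equation}\label{e:flageps}
\int_{\R^n}\prod_{j,k}u_{j,k}(B_{j,k}x)^{a_{j,k}}\,dx\ \ge\ e^{-\delta_\varepsilon/2}\,\Ig\prod_j\kappa(\theta_j)^{-c_j}.
\end{equation}

\emph{Step 3: the exponents remain bounded as $\varepsilon\to0$.}
Let $J_+=\{0\}\cup\{1\le j\le m_+:G_j=\id\}$. There are numbers $\beta_j>0$, independent of $\varepsilon$, such that
\[
\beta_j<1\ \text{ for }j\in J_+,\qquad\beta_{m+1}=1,\qquad M_\beta:=\sum_jc_j\beta_jB_j^*B_j>0.
\]
To find them, start from any point of $\Omega$. Replace $A_j$ by $\id$ for $j\in J_+$, by a large multiple of $\id$ for the other $j\le m_+$, and by a small multiple of $\id$ for $m_+<j\le m$. This only increases $M$. Then decrease slightly the entries with $j\in J_+$.

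In \eqref{e:flageps} take $u_{j,k}(y)=\prod_{l\le k}g_{\beta_j/\theta_{j,l}}(y_l)$. With $|\theta_j|=\sum_k\theta_{j,k}$ we have
\[
\prod_ku_{j,k}(\pi_ky)^{\theta_{j,k}-\theta_{j,k+1}}=\beta_j^{|\theta_j|/2}\kappa(\theta_j)^{-1}e^{-\pi\beta_j|y|^2},
\]
and therefore
\[
\prod_j\beta_j^{c_j|\theta_j|}\ge e^{-\delta_\varepsilon}\,\Ig^2\det M_\beta.
\]
By \eqref{e:KKT}, $\theta_j$ is bounded when $j\le m$ and $j\notin J_+$. For $j\in J_+$ we have $\beta_j<1$ and $c_j>0$, so the last inequality bounds these $\theta_j$ too. Finally, $\sum_jc_j|\theta_j|=\sum_jc_j\tr(A_jS_j)=n$ bounds $\theta_{m+1}$.

\emph{Step 4: passage to the limit.}
Along some sequence $\varepsilon\to0$, all the $O_j$ and $\theta_j$ converge. By \eqref{e:KKT} and $\theta_{0,k}\ge1$, the limits have the first property in the proposition and satisfy \eqref{e:order}.

Fix centred gaussians $u_{j,k}$. The integrand in \eqref{e:flageps} has the form $Ce^{-\pi\langle x,M'x\rangle}$, where $C>0$ and $M'$ depend continuously on the $O_j$ and $\theta_j$. If the limiting $M'$ is positive definite then the integrals converge, and otherwise the limiting integral is infinite. So the limiting flag datum satisfies \eqref{e:flag} for centred gaussians. It is non-degenerate, and Theorem \ref{t:BW} extends \eqref{e:flag} to all probability densities. \qed

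\section{Proof of Theorem \ref{t:optimal}}\label{s:optimal}

\subsection{Rank one and hereditary regularizations}
We first note that admissibility includes the forward inequality.

\begin{lemma}\label{l:forward}
Let $\mathcal F$ be admissible, and suppose that $\Q\ge0$ and all $c_j>0$. If $f_j\in\mathcal F_-(G_j)$ for each $j$, then $\BL(\mathbf f)\le\Fg:=\sup_{\mathbf A\le\mathbf G}\BL(\mathbf A)$.
\end{lemma}

\begin{proof}
Assume $\Fg<\infty$ and $\int f_j=1$, and let $W_{\mathbf f}$ be the integrand in \eqref{e:IBL}. The generalized datum $((\id,\mathbf B),(2,-\mathbf c),-\Q,(\infty,\mathbf G))$ is non-degenerate, and its integrand on the inputs $(h,\mathbf f)$ is $h^2W_{\mathbf f}^{-1}$. By the Cauchy--Schwarz inequality, its gaussian constant is at least $1/\Fg$. For every input $h\le W_{\mathbf f}$, admissibility gives
\[
\int h\ \ge\ \int h^2W_{\mathbf f}^{-1}\ \ge\ \Fg^{-1}\Big(\int h\Big)^2.
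\]
Thus $\int h\le\Fg$, and we take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
Take $n=m=1$, $B_1=\id$, $c_1=p>0$, $\Q=0$ and $G_1=\gamma$. Then $\BL(\phi)=\|\phi\|_p^p/\|\phi\|_1^p$ and $\BL(g_a)=a^{(p-1)/2}p^{-1/2}$. Over $a\le\gamma$, this is minimized at $a=\gamma$ if $p<1$ and maximized there if $p>1$. So admissibility gives the first condition in \eqref{e:1d} on $\mathcal F_+(\gamma)$, and Lemma \ref{l:forward} gives the second on $\mathcal F_-(\gamma)$. This proves (1). In (2), necessity follows from (1) and heredity, and sufficiency follows from Proposition \ref{p:inclusions} and Corollary \ref{c:main}.
\end{proof}

\subsection{A set with two shapes}
For (3) we build a set $E$ of measure about $L^3$ which may be treated either as an $L^2\times L$ box or as an $L\times L^2$ box, but not as both at once. Let $d\ge2$, let $L$ be a large integer, and define the symmetric convex bodies
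\begin{gather*}
K_0=[-1,1]^d+[-L,L](e_1+e_2),\qquad K_*=[-11L,11L]^2\times[-2,2]^{d-2},\\
K_i=2K_*+[-34L^2,34L^2]e_i\qquad(i=1,2).
\end{gather*}
For $i=1,2$, each of the two triples
\begin{equation}\label{e:triples}
(K,K',s)=(K_0,K_*,7),\qquad(K,K',s)=(K_*,K_i,34L)
\end{equation}
satisfies $se_i\notin3K$ and $2K+[-Ls,Ls]e_i\subseteq K'$. (For the first triple, note that $|x_1-x_2|\le2$ on $K_0$.) Put
\[
E_0=K_0,\qquad E_i=E_{i-1}+\{0,1,\dots,L-1\}R_ie_i\quad(i=1,2),\qquad E=E_2.
\]
Here $R_1$, and then $R_2$, is chosen so large that, for both triples, $tK$ contains $E_{i-1}$ and $E_{i-1}-E_{i-1}$ when $t=R_i/s$. It follows that
\begin{equation}\label{e:geometry}
\begin{gathered}
\text{each translate of $tK$ meets at most one of the $L$ copies of $E_{i-1}$ in $E_i$,}\\
\text{and}\quad E_i+tK\subseteq tK'.
\end{gathered}
\end{equation}
Indeed, if a translate met two copies, then $lR_ie_i\in3tK$ for some integer $l\ne0$, which would give $se_i\in3K$. Also $E_i+tK\subseteq t(2K+[-Ls,Ls]e_i)$. In particular the copies are disjoint, and $|E|=L^2|K_0|=2^dL^2(1+2L)$.

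Let $D_1=\diag(L^2,L,1,\dots,1)$ and $D_2=\diag(L,L^2,1,\dots,1)$, so that $K_i\subseteq D_i[-56,56]^d$. We take
\[
f=|E|^{-1}\mathbf 1_E,\qquad G^{(i)}=\lambda^2D_i^{-2},\qquad\text{where }\lambda=e^{d/2}(112\sqrt d)^{d-1}.
\]
If an admissible $\mathcal F$ had $f$ in both $\mathcal F_-(G^{(1)})$ and $\mathcal F_-(G^{(2)})$, then Lemma \ref{l:forward} would give
\[
\frac1{|E|}=\int f^2\le\sup_{A_i\le G^{(i)}}\int g_{A_1}g_{A_2}=\sup_{A_i\le G^{(i)}}\det(A_1^{-1}+A_2^{-1})^{-1/2}\le\lambda^dL^{-4}.
\]
We fix $L>3(2\lambda)^d$, so that this is false. It remains to prove that $\mathcal M$ stays admissible when $f$ is adjoined to just one of the two classes.

\subsection{Admissibility}
Fix $\ell\in\{1,2\}$, adjoin $f$ to $\mathcal M_-(G^{(\ell)})$, and put $H=(G^{(\ell)})^{1/2}$ and $r=112\sqrt d\,\lambda$. Our choices give
\begin{equation}\label{e:sizes}
\operatorname{diam}(HK_\ell)\le r,\qquad|HE|\ge\lambda^d=e^{d/2}r^{d-1}.
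\end{equation}
Consider a non-degenerate generalized datum with $\Ig>0$ and inputs from the enlarged regularization. Let $J$ be the set of indices at which the new function is used, and make the normalizations of Section \ref{s:flag}. Then for $j\in J$ we have $c_j<0$, $n_j=d$ and $f_j=|HE|^{-1}\mathbf 1_{HE}$.

Take the flag datum of Proposition \ref{p:flag}. Let $\mathcal I$ be the set of pairs $(j,k)$ with $a_{j,k}\ne0$, excluding those with $j\in J$ and $k<d$. For a family $\mathbf u=(u_{j,k})_{(j,k)\in\mathcal I}$ of probability densities, write
\[
U_{\mathbf u}(x)=\prod_{(j,k)\in\mathcal I}u_{j,k}(B_{j,k}x)^{a_{j,k}},\qquad X(\mathbf u)=\{U_{\mathbf u}>0\}.
\]
The set $X(\mathbf u)$ is the preimage of $\prod_{j=0}^{m_+}\{u_{j,n_j}>0\}$ under a fixed linear bijection. Let $K\subseteq\R^d$ be compact with non-empty interior. We say that $\mathbf u$ is \emph{confined to $K$} if for each $j\in J$ there is $y_j$ such that $B_jx\in HK+y_j$ for almost every $x\in X(\mathbf u)$. Define
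\[
\nu(K):=\inf\bigg\{\int_{\R^n}U_{\mathbf u}:\mathbf u\text{ is confined to }K\bigg\}.
\]

Enlarging $K$ can only decrease $\nu(K)$. Dilating all the densities shows that $\nu(tK)=t^\sigma\nu(K)$ for $t>0$, where $\sigma=n-\sum_{\mathcal I}ka_{j,k}$. We have $\nu(K)<\infty$, as one sees by taking uniform densities on small balls for the positive exponents and gaussians for the negative ones. Moreover, if $\operatorname{diam}(HK)\le\rho$, then
\begin{equation}\label{e:nulower}
\nu(K)\ \ge\ \Ig\prod_{j=0}^{m+1}\kappa(\theta_j)^{-c_j}\prod_{j\in J}\rho^{c_jb_j}>0,\qquad b_j:=\sum_{k<d}(\theta_{j,k}-\theta_{j,d}).
\end{equation}
To see this, take $\mathbf u$ confined to $K$. For $j\in J$ and $k<d$, let $u_{j,k}$ be the uniform density on a cube of side $\rho$ containing $\pi_kO_j(HK+y_j)$. Since $\sum_{k<d}ka_{j,k}=c_jb_j$, the integrand in \eqref{e:flag} equals $U_{\mathbf u}\prod_{j\in J}\rho^{-c_jb_j}$ almost everywhere, and \eqref{e:nulower} follows.

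The next lemma adapts Ball's convolution inequality (see \cite[Section 6]{BCCT}).

\begin{lemma}\label{l:Ball}
Let $F_0$, $F$ and $K=-K$ be compact sets with non-empty interior. Suppose that the intersection of $F$ with any translate of $K$ lies in a translate of $F_0$. Then
\[
\nu(F)\,\nu(K)\ge\nu(F_0)\,\nu(F+K).
\]
\end{lemma}

\begin{proof}
Let $\mathbf u$ and $\mathbf v$ be confined to $F$ and $K$, with translations $y_j$ and $y_j'$. Put $w_{j,k}=u_{j,k}*v_{j,k}$ and, for $z\in\R^n$,
\[
u^z_{j,k}(y)=u_{j,k}(y)\,v_{j,k}(B_{j,k}z-y).
\]
The mass of $u_{j,k}^z$ is $w_{j,k}(B_{j,k}z)$, which is finite for almost every $z$, and
\[
U_{\mathbf u}(x)U_{\mathbf v}(z-x)=\prod_{(j,k)\in\mathcal I}u^z_{j,k}(B_{j,k}x)^{a_{j,k}}.
\]
Fix such a $z$ in $X(\mathbf w)$. The functions $u^z_{j,k}$ with positive exponent have positive mass, so by the product structure $X^z:=X(\mathbf u)\cap(z-X(\mathbf v))$ has positive measure. For almost every $x\in X^z$ and every $j\in J$,
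\[
B_jx\in(HF+y_j)\cap(HK+B_jz-y_j').
\]
Hence $B_jz\in H(F+K)+y_j+y_j'$, which shows that $\mathbf w$ is confined to $F+K$. If all the $u^z_{j,k}$ have positive mass, the same display shows that their normalizations are confined to $F_0$, and so
\[
\int_{\R^n}U_{\mathbf u}(x)U_{\mathbf v}(z-x)\,dx\ \ge\ \nu(F_0)\,U_{\mathbf w}(z).
\]
This also holds if some $u^z_{j,k}$ with negative exponent is null, since then the integrand is infinite almost everywhere on $X^z$. It is trivial for $z\notin X(\mathbf w)$. Integrating in $z$ gives $\int U_{\mathbf u}\int U_{\mathbf v}\ge\nu(F_0)\nu(F+K)$.
\end{proof}

By \eqref{e:geometry} and Lemma \ref{l:Ball}, we have $\nu(E_i)\nu(tK)\ge\nu(E_{i-1})\nu(tK')$ for both triples in \eqref{e:triples}. The powers of $t$ cancel, leaving
\[
\frac{\nu(E_i)}{\nu(E_{i-1})}\ \ge\ \max\bigg\{\frac{\nu(K_*)}{\nu(K_0)},\ \frac{\nu(K_i)}{\nu(K_*)}\bigg\}\qquad(i=1,2).
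\]
Use the second ratio for $i=\ell$ and the first for the other value of $i$. Since $E_0=K_0$, the product telescopes to
\begin{equation}\label{e:twoshapes}
\nu(E)\ge\nu(K_\ell).
\end{equation}

We now return to the given inputs. Let $Z$ be the integral in \eqref{e:IBL} and let $\mathcal N_j$ be as in the proof of Theorem \ref{t:main}. It suffices to prove that
\begin{equation}\label{e:goal}
Z\ge\Ig\prod_{j\notin J}\mathcal N_j(f_j)^{c_j}
\end{equation}
for arbitrary inputs $f_j$ with $1\le j\le m$ and $j\notin J$. As before we may assume that the $\mathcal N_j(f_j)$ in \eqref{e:goal} are finite, and also that $Z<\infty$.

For $j\notin J$, including $0$ and $m+1$, take $u_{j,k}$ from Lemma \ref{l:factor} applied to $f_j\circ O_j^*$. For $j\in J$, take $u_{j,d}=f_j\circ O_j^*$ and note that $f_j^{c_j}\ge|HE|^{c_j(\theta_{j,d}-1)}f_j^{a_{j,d}}$. Almost everywhere on $X(\mathbf u)$, the factors $f_j(B_jx)$ with $c_j>0$ are non-zero. So $Z<\infty$ forces $B_jx\in HE$ for $j\in J$ and almost every $x\in X(\mathbf u)$; that is, $\mathbf u$ is confined to $E$. By \eqref{e:twoshapes} and \eqref{e:nulower},
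\begin{align*}
Z&\ge\nu(K_\ell)\prod_{j\notin J}[f_j\circ O_j^*]_{\theta_j}^{c_j}\prod_{j\in J}|HE|^{c_j(\theta_{j,d}-1)}\\
&\ge\Ig\prod_{j\notin J}\mathcal N_j(f_j)^{c_j}\prod_{j\in J}\bigg(\frac{|HE|^{\theta_{j,d}-1}r^{b_j}}{\kappa(\theta_j)}\bigg)^{c_j}.
\end{align*}
For $j\in J$ we have $\theta_{j,d}\le\theta_{j,k}\le1$, and hence $b_j\le(d-1)(1-\theta_{j,d})$. By \eqref{e:sizes} and the inequality $\theta\log\theta\ge\theta-1$,
\[
|HE|^{\theta_{j,d}-1}r^{b_j}\le\bigg(\frac{r^{d-1}}{|HE|}\bigg)^{1-\theta_{j,d}}\le e^{d(\theta_{j,d}-1)/2}\le\kappa(\theta_j).
\]
As $c_j<0$ on $J$, this proves \eqref{e:goal} and completes the proof of Theorem \ref{t:optimal}. \qed

\section{Further applications and remarks}\label{s:further}

\subsection{The forward inequality}
Corollary \ref{c:main} and Lemma \ref{l:forward} give the following. It extends the forward results of \cite{BCCT,BN} for $\mathcal T(G_j)$ and of \cite{Ammari} for $\mathcal C(G_j)$.

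\begin{corollary}
If $\Q\ge0$ and all $c_j>0$, then the supremum of $\BL(\mathbf f)$ over $f_j\in\mathcal M_-(G_j)$ equals $\sup_{\mathbf A\le\mathbf G}\BL(\mathbf A)$.
\end{corollary}

\subsection{The forward-reverse inequality}
Write points of $\R^n=V_0\oplus\dots\oplus V_I$ as $x=(x_0,\dots,x_I)$. Let $Q_L>0$ on $V_0$, and let $Q_R\ge0$ on $\R^n$ vanish on $V_0$. Fix $p_i>0$ and $G_i\in S_+(V_i)$ for $1\le i\le I$. Fix also finitely many surjections $T_j:\R^n\to\R^{n_j}$, with $q_j>0$ and $H_j\in S_+(\R^{n_j})$. Put $D(\mathbf A)=Q_L\oplus p_1A_1\oplus\dots\oplus p_IA_I$ and assume $D(\mathbf G)>Q_R$. For $\lambda>0$, let $\mathrm{FR}(\lambda)$ be the supremum of
\[
\Pi(\mathbf A,\mathbf C):=\prod_i(\det A_i)^{-p_i/2}\prod_j(\det C_j)^{q_j/2}
\]
over all $0<A_i\le G_i$ and $0<C_j\le H_j$ such that
\begin{equation}\label{e:feasible}
\lambda D(\mathbf A)\ge Q_R+\sum_jq_jT_j^*C_jT_j.
\end{equation}
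For type $G_i$ and type $H_j$ inputs, the next result is \cite[Theorem 2.2]{BN}.

\begin{corollary}
Suppose $f_i\in\mathcal M_+(G_i)$ and $h_j\in\mathcal M_-(H_j)$ satisfy
\[
e^{-\pi\langle x_0,Q_Lx_0\rangle}\prod_if_i(x_i)^{p_i}\le e^{-\pi\langle x,Q_Rx\rangle}\prod_jh_j(T_jx)^{q_j}\qquad(x\in\R^n).
\]
Then $\prod_i(\int f_i)^{p_i}\le\mathrm{FR}(1)\prod_j(\int h_j)^{q_j}$.
\end{corollary}

\begin{proof}
We use Wolff's limiting argument (see \cite[Section 4]{CL} and \cite{BN}). For $t>0$, apply Corollary \ref{c:main} to the functions $f_i(x_i)$ and $h_j(T_jx)$, with exponents $1+tp_i$ and $-tq_j$, and with $\Q=(1+t)(Q_L\oplus0)-tQ_R$. Our assumptions make this generalized datum non-degenerate, and the integrand is at most $e^{-\pi\langle x_0,Q_Lx_0\rangle}\prod_if_i(x_i)$.

Let $\lambda_t=1+(t\min\{1,p_1,\dots,p_I\})^{-1}$. On the gaussians $(\mathbf A,\mathbf C)$, the quadratic form of the integrand is at most $t(\lambda_tD(\mathbf A)-Q_R-\sum_jq_jT_j^*C_jT_j)$. If the form is positive definite, then \eqref{e:feasible} holds with $\lambda=\lambda_t$, and its determinant is at most $(t\lambda_t)^n\det D(\mathbf A)$. Hence
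\[
\bigg(\frac{\prod_i(\int f_i)^{p_i}}{\prod_j(\int h_j)^{q_j}}\bigg)^t\le C(t\lambda_t)^{n/2}\,\mathrm{FR}(\lambda_t)^t
\]
with $C$ independent of $t$. It remains to show that $\limsup_{\lambda\downarrow1}\mathrm{FR}(\lambda)\le\mathrm{FR}(1)$.

Since $D(\mathbf G)>Q_R$, some allowed pair $(\mathbf A^\circ,\mathbf C^\circ)$ satisfies \eqref{e:feasible} with a constant $\lambda^\circ<1$. The geometric mean $X\#_sY=X^{1/2}(X^{-1/2}YX^{-1/2})^sX^{1/2}$, extended in the usual way to semi-definite arguments, is monotone and superadditive and satisfies $T^*(X\#_sY)T\le(T^*XT)\#_s(T^*YT)$; see \cite{KA}. Given $\lambda>1$, choose $s\in(0,1)$ with $\lambda^{1-s}(\lambda^\circ)^s=1$. If $(\mathbf A,\mathbf C)$ competes for $\mathrm{FR}(\lambda)$, then its componentwise mean with $(\mathbf A^\circ,\mathbf C^\circ)$ competes for $\mathrm{FR}(1)$. Thus $\mathrm{FR}(\lambda)^{1-s}\Pi(\mathbf A^\circ,\mathbf C^\circ)^s\le\mathrm{FR}(1)$, and $s\to0$ as $\lambda\downarrow1$.
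\end{proof}

\subsection{Remarks on the hypotheses}\label{s:remarks}
(1) If $f\in\mathcal C(G)$ and $w$ is any Borel function with $1\le w\le2$, then $wf\in\mathcal L_\pm(16G)$. Indeed, on a line with $\langle v,Gv\rangle=1$, the normalized restrictions $\phi$ of $f$ and $\psi$ of $wf$ satisfy $\phi/2\le\psi\le2\phi\le2$. We compare with $\int g_{16}^p=4^{p-1}p^{-1/2}$. For $p>1$ we have $\int\psi^p\le2^{p-1}\le\int g_{16}^p$. For $\frac12\le p<1$ we have $\int\psi^p\ge2^{p-1}\ge\int g_{16}^p$, and for $p<\frac12$ we have $\int\psi^p\ge2^{-p}p^{-1/2}\ge\int g_{16}^p$.

(2) In contrast with the log-concave theory of \cite{NT1,NT2,MNT}, condition \eqref{e:nondeg} cannot be dropped from Corollary \ref{c:main} even for even inputs. Take $n=1$, $B_1=B_2=\id$, $c_1=c_2=1$, $\Q=-\frac32$ and $G_1=G_2=1$. Then $\BL(\mathbf A)<\infty$ forces $A_1,A_2>\frac12$, so $\Ig\ge2^{-1/2}$. On the other hand, $\BL$ vanishes on two even rearrangements of $g_1$ which are carried by disjoint sets.

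(3) Theorem \ref{t:optimal}(3) shows that $\mathcal M$ is not maximal and that it has mutually incompatible admissible extensions. We do not classify these extensions.

\end{document}
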